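# The Hele-Shaw limit with active motion: the optimal $L^1$ rate, up to logarithms, without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame, Quirós, Tang and Vauchelet proved that a tumor growth model with pressure exponent $k$ and diffusion coefficient $\nu>0$ converges to a Hele-Shaw type problem as $k\to\infty$. Their theorem concerns solutions that increase in time and gives no rate. We remove the monotonicity assumption and prove $L^1$ error estimates for both the density and the pressure. For data with exponential tails, the error at positive times is $1/k$ up to a power of $\log k$, and the order $1/k$ cannot be improved. For $BV$ data the estimate is uniform in $\nu\in[0,1]$, so it also covers the model without active motion.

## 1. Introduction

On $Q_T=\mathbb R^d\times(0,T)$ consider
$$\partial_t n_k-\operatorname{div}(n_k\nabla p_k)-\nu\Delta n_k=n_kG(p_k),\qquad p_k=\tfrac{k}{k-1}n_k^{k-1},\tag{1}$$
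and the limit problem
$$\partial_t n_\infty=\Delta(p_\infty+\nu n_\infty)+n_\infty G(p_\infty),\qquad 0\le n_\infty\le1,\quad 0\le p_\infty\le P_M,\quad p_\infty(1-n_\infty)=0.\tag{2}$$

### Known results

For $\nu>0$, Perthame, Quirós, Tang and Vauchelet [1, Theorem 2.1] prove convergence to (2) by compactness, assuming $\partial_tn_k(0)\ge0$. They also prove the complementarity relation
$$p_\infty\big(\Delta p_\infty+G(p_\infty)\big)=0.\tag{3}$$
Uniform regularity estimates in the presence of linear diffusion were later obtained by David, Santambrogio and Schmidtchen [5]. For $\nu=0$ the limit is due to Perthame, Quirós and Vázquez [2]; see [3, 4] for results without monotonicity.

The known rates concern related models with $\nu=0$.

- Alexander, Kim and Yao [6] obtained $k^{-1/24}$ in the Wasserstein distance $W_2$, with a drift and no growth. David, Mészáros and Santambrogio [8] improved this to $k^{-1/2}$; see also [9].
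- David, Dębiec and Perthame [7] obtained $k^{-1/2}$ in $\dot H^{-1}$, with a drift and a prescribed growth rate $g(x,t)$. Under $BV$ assumptions they deduce $k^{-1/4}$ in $L^{4/3}$ and $L^1$. They leave open the rate for the pressure and the case of pressure-dependent growth.
- The order $1/k$ is known for *stationary* states: in $L^1$ by [8], and in Wasserstein distances by Pinheiro and Santambrogio [10].

To my knowledge, no rate was known for (1), either for $\nu>0$ or for $\nu=0$.

### New results

Assume
$$G\in C^2([0,P_M]),\quad G'\le-\alpha<0,\quad G(P_M)=0,\qquad n^0\in L^1(\mathbb R^d),\quad 0\le n^0\le1 .$$
For real $k\ge3$, let $n_k$ solve (1) with
$$n_k(0)=\min(n^0,N_k),\qquad N_k=\big(\tfrac{k-1}{k}P_M\big)^{1/(k-1)} .$$
Under the assumptions of [1] this truncation is inactive. Write $\|\cdot\|$ for the $L^1$ norm in space, and set
$$K=k/\nu,\qquad\Lambda=\log K,\qquad G_0=G(0).$$

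**Theorem 1.** *Let $0<\nu\le1$. The whole family converges: $n_k\to n_\infty$ in $C([0,T];L^1)$, and $(n_k,p_k)\to(n_\infty,p_\infty)$ in $L^r(Q_T)$ for $1\le r<\infty$. For all $k\ge3$, $R\ge1$ and $0<t\le T$,*
$$\|n_k(t)-n_\infty(t)\|+\int_t^T\|p_k-p_\infty\|\,dt'\le C\Big(\frac{R^d\Lambda^{A}}{k\,t}+\int_{|x|>R}n^0\Big).\tag{4}$$
*Here $A$ depends only on $d$, and $C$ only on $d,T,G,\|n^0\|$.*

*The limits belong to $L^2(0,T;H^1)\cap L^\infty_{\rm loc}((0,T];H^1)$. They satisfy (2), $n_\infty(0)=n^0$, $n_\infty\nabla p_\infty=\nabla p_\infty$, and (3) weakly for a.e. $t$.*

For compactly supported data, fix $R$. For data with an exponential moment, take $R$ proportional to $\log k$. In both cases the error is $k^{-1}t^{-1}$ times a power of $\Lambda$. No regularity of $n^0$ or of the free boundary is assumed.

**Theorem 2.** *If also $n^0\in BV$, then the convergence to a solution of (2) and estimate (4) hold for all $\nu\in[0,1]$, with $\log k$ in place of $\Lambda$. The constant depends also on $|n^0|_{BV}$, but not on $\nu$.*

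The hypothesis of [1] implies $\partial_tn_k\ge0$ [1, Lemma 3.1]. In that case one logarithm suffices and tails play no role.

**Theorem 3.** *If $0<\nu\le1$ and $\partial_tn_k\ge0$, then*
$$\sup_{[0,T]}\|n_k-n_\infty\|+\|p_k-p_\infty\|_{L^1(Q_T)}\le C\Lambda/k .$$

**Proposition 4 (optimality).** *In the setting of Theorem 1 or 2, suppose $p_\infty\not\equiv0$ on $\mathbb R^d\times(\tau,T)$. Then*
$$\liminf_{k\to\infty}\,k\int_\tau^T\|n_k-n_\infty\|\,dt>0 .$$
*For any $\tau$, the hypothesis holds for all large $T$ whenever $n^0\not\equiv0$.*

I do not claim that the logarithms or the factor $1/t$ are necessary, and I do not treat the drifts allowed in [6–8]. A fixed $\nu>1$ reduces to $\nu=1$ by dividing $n$ by $\nu^{1/(k-1)}$ and $x$ by $\sqrt\nu$. This replaces $G$ by $G(\nu\,\cdot)$ and changes densities by $O(1/k)$.

### Method

We differentiate the solution with respect to $k$ and bound the derivative by duality. Without monotonicity, a point may enter and leave the saturated zone many times. We control the effect of these crossings by a one-sided bound on the time derivative (Lemma 7) and two barriers built from time averages of the solution (Lemma 8).

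Duality is used for uniqueness in [1, 2]. Lemma 7 replaces the Aronson–Bénilan inequality. The weighted identities in Lemmas 7 and 9 are in the spirit of Evans's adjoint method [12]. We also use Moser's iteration, a growth argument of Landis type, and doubling of variables as in [13, 14].

## 2. Standard facts

Drop the index $k$ and put $q=n^k$, $\Sigma=q+\nu n$, $f=nG(p)$. Equation (1) becomes
$$n_t=\Delta\Sigma+f .$$
We use the standard theory of such equations on $\mathbb R^d$ and on tori [11]. Bounded weak solutions exist, are unique, obey comparison, and are $L^1$ limits of classical solutions of regularized problems. For $\nu>0$ it therefore suffices to prove a priori estimates for smooth $G$ and smooth positive data. Our constants depend on $G$ only through $P_M$, $\alpha$ and $\|G\|_{C^2}$.

Comparison and integration give
$$0\le p\le P_M,\quad f\ge0,\quad p+q\le Cn,\quad \|n(t)\|\le e^{G_0t}\|n(0)\|.$$
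Also $|N_k-1|\le C/k$.

Let $\Gamma=G_0-G$, extended linearly beyond $P_M$, so that $\alpha\le\Gamma'\le C$. Since $n^{k-2}|1-n|\le C/k$ on $[0,N_k]$,
$$|p-q|+q|1-n|+|f-G_0n+\Gamma(q)|\le Cn/k.\tag{5}$$

We have $df/dn\le G_0-\alpha\,dq/dn$. Hence Kato's inequality gives, for two solutions with the same $k$ and $\nu$,
$$\partial_t|n-\tilde n|+\alpha|q-\tilde q|\le\Delta|\Sigma-\tilde\Sigma|+G_0|n-\tilde n|.\tag{6}$$
In particular,
$$\sup_{[0,T]}\|n-\tilde n\|+\int_0^T\|q-\tilde q\|\le C\|n(0)-\tilde n(0)\|.\tag{7}$$

Finally, multiplying the equation by $\Sigma$ and by $t\Sigma_t$ gives
$$\iint|\nabla\Sigma|^2+\sup_{t\le T}\,t\!\int|\nabla\Sigma|^2+\iint t\,n_t\Sigma_t\le C\|n(0)\|.\tag{8}$$
For the second multiplier, note that $f\Sigma_t=\partial_t\int_0^\Sigma f$ and $0\le\int_0^\Sigma f\le Cn$.

## 3. The problem on a torus

In Sections 3–6 we work on a cubic torus of volume $V$, on the time interval $[0,T+1]$. We assume
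$$0<\nu\le1,\qquad k\ge k_0,\qquad\Lambda\le k/2,\qquad1\le V\le K.\tag{9}$$
In these sections $k_0$ and $C$ depend only on $d,T,G$. The notation $X\lesssim Y$ means $X\le C\Lambda^AY$ for some $A=A(d)$.

Take $G$ smooth, and fix a smooth datum with $0<n(0)<\min(1,N_k)$. The solution is smooth in $(x,t,k)$. A dot denotes its derivative with respect to $k$, the datum being fixed. The main estimate is the following.

**Proposition 5.** *For $1/K\le\tau\le T$,*
$$\|\dot n(\tau)\|+\int_\tau^T\|\dot q\|\lesssim\frac{V}{k^2\tau}.$$

### The coefficients

Write $n=\beta(\Sigma)$; the function $\beta$ is increasing and concave. Regard $p$ and $f$ as functions of $\Sigma$ too. Primes on these functions denote $\Sigma$-derivatives, and $\partial_k$ is taken at fixed $\Sigma$. Set
$$a=\beta'=\frac1{\nu+kn^{k-1}},\qquad b=\partial_k\beta,\qquad \mu=G_0-\nu G'(0),\qquad c=\mu a-f'.$$
Let $\theta=K^{-1/(k-1)}$ be the density at which $kn^{k-1}=\nu$. By (9), $\theta\ge1/2$. Put
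$$\Sigma_*=\theta^k+\nu\theta,\qquad u=\Sigma-\Sigma_*,\qquad S=\Sigma+\nu,\qquad S_*=\Sigma_*+\nu\le3\nu .$$

**Lemma 6.** *On the range $0\le n\le N_k$:*

1. *$\frac1{Ck}\le a\le\frac1\nu$, $\ aS\le C$, and $\nu a\le\frac{C}{1+Ku_+}$. Moreover $\nu a\ge\frac12$ if $u\le0$.*
2. *$f'\le G_0a$, $\ |f'|\le C/\nu$, and $f(\Sigma_*)\ge G_0/4$.*
3. *$\alpha\le c\le C$ and $|c'|\le C(1+a)$.*
4. *$|b|+\operatorname{Var}b+|\partial_kf|\lesssim k^{-2}$ and $|b'|\lesssim k^{-2}/(K^{-1}+u_+)$.*

*Proof.* Let $\xi=kn^{k-1}/\nu=(n/\theta)^{k-1}\le CK$. For $u>0$ we have $d\Sigma/dq=1+1/\xi\le2$, so $u\le2q\le4n^{k-1}$. Part 1 follows from this and the definitions.

Part 2 follows from $f'=aG(p)+(1-\nu a)G'(p)$ and $p(\Sigma_*)=\nu/(k-1)$.

For part 3, write $c$ in two ways:
$$\begin{aligned}c&=a(G_0-G(p))+\nu a|G'(0)|+(1-\nu a)|G'(p)|\\&=-G'(p)+a\big[G_0-G(p)+\nu(G'(p)-G'(0))\big].\end{aligned}$$
The first form gives $c\ge\alpha$. In the second, the bracket is $O(p)$ and $a=1/(\nu+(k-1)p)$. Thus $c\le C$ and $|dc/dp|\le C(1+a)$. Finally, $p'=\xi/((1+\xi)n)\le1/\theta\le2$.

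For part 4, we have $b=-\frac{n\log n}{k}\frac{\xi}{1+\xi}$ and $(k-1)\log n=\log\xi-\Lambda$. Hence
$$\Big|\frac{db}{dn}\Big|=\frac1k\,\frac\xi{1+\xi}\,\Big|1+\log n+\frac{(k-1)\log n}{1+\xi}\Big|\le\frac{C\Lambda}k\min(1,\sqrt\xi).$$
So $|b'|\le C\Lambda a/k$, and part 1 gives the bound on $b'$. Since $\int_0^{N_k}\min(1,\sqrt\xi)\,dn\le C\Lambda/k$, we also get the bounds on $b$ and $\operatorname{Var}b$. Differentiating $np=\frac k{k-1}(\Sigma-\nu n)$ gives $n|\partial_kp|\le C(|b|+k^{-2})$, which bounds $\partial_kf$. ∎

### A one-sided bound on the time derivative

Evaluate the coefficients along the solution, and set
$$L=a\,\partial_t-\Delta,\qquad z=\Sigma_t .$$
The equation says that $LS=Lu=f$.

**Lemma 7.** *There is $C_1=C_1(d,T,G)\ge T+1$ such that*
$$z\ge-\frac{C_1\Lambda}{t}\,S\qquad\text{for }K^{-4}\le t\le T+1 .$$

*Proof.* Fix $\tau$ in this range and $\lambda\geq1$. Let $W=-e^{-G_0t}z-\lambda S$ and $H=W_+$. Differentiating the equation gives $Lz=-a'z^2+f'z$, so
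$$LW=e^{-G_0t}\big(a'z^2+(G_0a-f')z\big)-\lambda f .$$
On $\{W>0\}$ we have $z\le-\lambda S$, $\ a_t=a'z\ge0$, and $e^{-G_0t}z\le-W$. Therefore $LW\le-a_tW$ there. For $r\ge2$ this yields
$$(aH^r)_t\le\Delta H^r-2|\nabla H^{r/2}|^2.\tag{10}$$
Take $r=2$ and test with $S$:
$$\frac d{dt}\int aH^2S\le\int H^2(aS_t+\Delta S)=\int H^2(2az-f)\le-2\lambda\int aH^2S .$$
By (8), at some time in $(\tau/4,\tau/2)$ we have $\int az^2\le CV/\tau^2\le CK^9$. Since $H\le|z|$ and $aS\ge1/(CK)$,
$$\int H^2(t)\le CK^{10}e^{-\lambda\tau/2}\qquad\text{for }t\in[3\tau/4,\tau].$$

Now apply Moser's iteration. Let $I_j=[\frac78\tau-2^{-j-3}\tau,\tau]$ and $r_j=2(1+2/d)^j$. Use (10) with a cutoff in time, the bounds $1/(CK)\le a\le K$, and the inequality
$$\iint|v|^{2+4/d}\le C\sup_t\|v\|_{L^2}^{4/d}\iint(|\nabla v|^2+v^2).$$
For the space-time norms over $I_j$ we obtain
$$\|H\|_{L^{r_{j+1}}(I_{j+1})}\le(C2^jK^2/\tau)^{1/r_j}\|H\|_{L^{r_j}(I_j)} .$$
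Thus $\sup_xH(x,\tau)\le K^Ce^{-\lambda\tau/4}$. This is at most $\nu$ if $\lambda$ is a large multiple of $\Lambda/\tau$. Then $-z(\tau)\le e^{G_0\tau}(\lambda+1)S$. ∎

Since $|z|=z+2z_-$, Lemma 7 gives, for every Lipschitz function $F$ and every $x$,
$$\int_{K^{-4}}^{T+1}|\partial_tF(\Sigma)|\,dt\le\operatorname{Var}F+C\Lambda^2\sup S|F'|.\tag{11}$$
In particular, by Lemma 6,
$$\int_{K^{-4}}^{T+1}\big(|\Sigma_t|+|n_t|+|c_t|\big)\,dt\lesssim1.\tag{12}$$

## 4. Two barriers

Let $\eta\in(0,1/20]$ be a small constant depending only on $G$, fixed in Step 3 below. For $I=[t_0,t_0+s]$ put $\hat I=[t_0-4s,t_0+s]$. Call the pair $(I,\lambda)$ *admissible* if
$$\lambda\ge1,\qquad 1/k\le\lambda s\le\eta,\qquad \hat I\subset[K^{-4},T+1],\qquad z\ge-\lambda S\ \text{ on }\hat I .$$
For such a pair define
$$\varepsilon=\nu\lambda s\ge1/K,\qquad \zeta(x)=\lambda s+\int_{\hat I}|z(x,t)|\,dt,$$
$$B=\{(x,t):t\in I,\ u(x,t)\le2\varepsilon\},$$
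and let $\Omega$ be the projection of $B$ on the torus.

**Lemma 8.** *For an admissible pair there are a number $C_\Lambda\lesssim1$ and Lipschitz functions $\Psi_1,\Psi_2$, defined for $t\in I$, such that in the sense of distributions*
$$0\le\Psi_1\le C_\Lambda\varepsilon,\qquad L\Psi_1\ge\mathbf 1_B-C_\Lambda\varepsilon(1+a/s),$$
$$0\le\Psi_2\le C_\Lambda\zeta,\qquad L\Psi_2\ge\mathbf 1_\Omega-C_\Lambda(\zeta+\lambda a).$$

*Proof.* The function $e^{\lambda t}S$ is nondecreasing on $\hat I$, and $e^{5\lambda s}\le1+6\lambda s$. So for $t'\le t''$ in $\hat I$,
$$u(t')-u(t'')\le6\lambda s\min\big(S(t'),S(t'')\big).\tag{13}$$
The right side is at most $24\varepsilon$ if either value of $u$ is at most $\nu$. For $t\in I$ let $m(x,t)=u_-(x,t-4s)$. Then
$$u_-(t')\le m+24\varepsilon\qquad\text{for }t-4s\le t'\le t.\tag{14}$$

**Step 1: a gain from concavity.** With $a=a(x,t)$, put
$$D_j=n(t)-n(t-js)-a\,\big(u(t)-u(t-js)\big),\qquad D=D_2+D_4 .$$
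Concavity of $\beta$ gives $D_j\ge0$. Since $\beta'\ge1/(2\nu)$ below $\Sigma_*$,
$$D\ge\frac m{4\nu}\qquad\text{where }\nu a\le\tfrac14.\tag{15}$$
Considering the cases $\nu a\le\frac14$ and $\nu a>\frac14$, we get everywhere
$$\lambda\mathbf 1_{\{m\ge\varepsilon\}}\le4(D+\varepsilon a)/s.\tag{16}$$

Let $\langle\cdot\rangle_j$ denote the average over $t'\in[t-js,t]$. Define
$$Z_j=\langle u(t)-u(t')\rangle_j+7\lambda sS(t),\qquad Z=Z_2+Z_4 .$$
By (13),
$$Z_j\ge\langle(u(t)-u(t'))_+\rangle_j+\lambda sS.$$
Hence $\varepsilon\le Z\le C\min(1,\zeta)$. Averaging the equation gives
$$LZ_j=\frac{D_j}{js}+7\lambda sf+\langle f(t)-f(t')\rangle_j .$$
From $f'=\mu\beta'-c$, concavity and (13),
$$f(t)-f(t')\ge-6\mu a\lambda sS-C(u(t)-u(t'))_+ .$$
Put $U=\log(Z/\varepsilon)$, so that $0\le U\le C\Lambda$ and $LU\ge LZ/Z$. We conclude that
$$LZ\ge\frac D{4s}-C(1+a)Z,\qquad LU\ge\frac D{4sZ}-C(1+a).\tag{17}$$

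**Step 2: the unsaturated set was thick at an earlier time.** Let $t_1=t_0-3s$ and
$$E=\{x:u(x,t_1)<-25\varepsilon\}.$$
By (13), $m\ge\varepsilon$ on $E\times I$. Define
$$h=(1-\nu s\Delta)^{-1}\mathbf 1_E,\qquad\bar u(x,t)=\frac1s\int_{t-2s}^{t-s}u(x,t')\,dt'.$$
Then $0\le h\le1$. We claim that there is $M_1$ with $80\le M_1\le C\Lambda^d$ such that, for $t\in I$,
$$\bar u(x,t)\le-50\varepsilon\quad\Longrightarrow\quad M_1h(x)\ge80.\tag{18}$$

Lift all functions periodically to $\mathbb R^d$. We have
$$S_t-\nu\Delta S=(1-\nu a)z+\nu f\ge-\lambda S.$$
So the function
$$w=S_*-25\varepsilon-e^{\lambda(t-t_1)}S$$
satisfies $w_t\le\nu\Delta w$, $\ w_t\le0$ and $w\le3\nu$. For $t\ge t_1$ it is nonpositive outside $E$.

Under the hypothesis of (18), $u(x,t')\le-50\varepsilon$ for some $t'\in[t_1+s,t_0]$. At that point $w\ge(50-25-18)\varepsilon\ge\varepsilon$.

Choose an integer $N\le C\Lambda$ with $2^N\varepsilon>3\nu$, and let $\rho=\sqrt{\nu s}/N$. By the mean value inequality for subsolutions of the heat equation, $w(x',t'')$ is at most $C_d$ times the average of $w_+$ over $B_\rho(x')\times(t''-s/N^2,t'')$. Therefore, if
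$$w(x',t'')>0\qquad\text{and}\qquad|E\cap B_\rho(x')|\le|B_\rho|/(2C_d),$$
the closure of this cylinder contains a point where $w\ge2w(x',t'')$.

Start at $(x,t')$ and repeat. The first $N$ cylinders lie in $\{t\ge t_1\}$, and $N$ successive doublings would contradict $w\le3\nu$. So the measure condition fails at some step, which gives
$$|E\cap B_{\sqrt{\nu s}}(x)|\ge C^{-1}N^{-d}(\nu s)^{d/2}.$$
The kernel of $(1-\nu s\Delta)^{-1}$ is positive, and is at least $C^{-1}(\nu s)^{-d/2}$ on $B_{\sqrt{\nu s}}$. This proves (18).

**Step 3: a bounded barrier.** We use the following form of Kato's inequality. Let finitely many Lipschitz functions $\psi_i$ have bounded Laplacians. If $L\psi_i\ge F$ a.e. where $\psi_i$ realizes the minimum, then $L\min_i\psi_i\ge F$.

Set
$$\psi=\min\big\{\max(\bar u,-50\varepsilon),\ \varepsilon(28-M_1h),\ 27\varepsilon\big\},\qquad f_0=\min(1,G_0/8).$$
Then $-M_1\varepsilon\le\psi\le27\varepsilon$. By (18), near any point where $\bar u\le-50\varepsilon$ only the second entry is active. So the kink of the maximum is never seen, and there are three cases.

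*Case $\psi=\bar u$.* Here $\bar u\le27\varepsilon$. With bars denoting averages over $[t-2s,t-s]$,
$$L\bar u=\bar f-(D_2-D_1)/s\ge\bar f-D/s .$$
If $m\le\varepsilon$, then (14) gives $\overline{|u|}=\bar u+2\overline{u_-}\le77\varepsilon$. By Lemma 6, $\bar f\ge G_0/4-C\eta$. We fix $\eta$ so that this is at least $f_0$. Since $\bar f\ge0$ always, we have $\bar f\ge f_0-\mathbf 1_{\{m\ge\varepsilon\}}$ throughout this case.

*Case $\psi=\varepsilon(28-M_1h)$.* Here $M_1h\ge1$, and
$$L\big(\varepsilon(28-M_1h)\big)=\lambda M_1(h-\mathbf 1_E)\ge1-M_1\lambda\mathbf 1_{\{m\ge\varepsilon\}}.$$

*Case $\psi=27\varepsilon$.* Here $x\notin\Omega$, because (13) gives $\bar u\le26\varepsilon$ on $\Omega\times I$.

Together with (16), these cases give
$$L\psi\ge f_0\mathbf 1_\Omega-5M_1(D+\varepsilon a)/s.\tag{19}$$

**Step 4: absorbing $D$.** By (17) and (19), the function
$$\Psi_2=f_0^{-1}(\psi+M_1\varepsilon+20M_1Z)$$
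has the required properties.

For $\Psi_1$, let $M_2=10e^7M_1$ and
$$\Psi_1=f_0^{-1}\min\big\{\psi+M_1\varepsilon+2M_2\varepsilon U,\ \ M_2\varepsilon(U+7)\big\}.$$
Clearly $0\le\Psi_1\lesssim\varepsilon$.

Where the first entry is active, $U\le7$. Then $2M_2\varepsilon D/(4sZ)\ge5M_1D/s$, which absorbs the $D$ term in (19).

Where the second entry is active, $U\ge6$, so $Z\ge216\varepsilon$. At points of $B$, (14) gives $Z\le2m+108\varepsilon$, hence $m\ge Z/4$. If $\nu a\le\frac14$, then (15) gives
$$\frac{M_2\varepsilon D}{4sZ}\ge\frac{M_2\lambda}{64}\ge1.$$
If $\nu a>\frac14$, then $1\le4\varepsilon a/s$.

In both regions the remaining errors are $\lesssim\varepsilon(1+a/s)$, since $s\le1$. ∎

## 5. The dual equation

Consider the backward parabolic equation
$$a\phi_t+\Delta\phi-c\phi=-cg.\tag{20}$$
The source $g$ and the terminal datum will take values in $[0,1]$, so $0\le\phi\le1$. They are smooth, except that $g$ may jump at finitely many times.

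On a time interval where $g=0$, the function $y=\phi_t$ solves
$$(ay)_t+\Delta y-cy=c_t\phi.$$
By Kato's inequality, for $Y=|y|$ or $Y=y_+$ and any Lipschitz $\Psi\ge0$,
$$\frac d{dt}\int aY\Psi\ge\int Y(L\Psi+c\Psi)-\int|c_t|\phi\Psi.\tag{21}$$
Here $-\int Y\Delta\Psi$ means $\int\nabla Y\cdot\nabla\Psi$.

**Lemma 9.** *Let $(I,\lambda)$ be admissible and $\sigma>0$. Let $0\le\phi\le1$ solve (20) with $g=0$ on $I'=[t_0,t_0+s+\sigma]$. Put*
$$\mathcal M=\frac VK+\sup_{I'}\int\nu a\phi,\qquad\mathcal N=\int_{I'}\!\int|c_t|\phi .$$
*Then*
$$\sup_I\int a|y|\lesssim\frac{\mathcal M}{\nu\sigma}+\mathcal N,\qquad\iint_B|y|\lesssim\frac{\lambda s}\sigma\mathcal M+\mathcal N .$$

*Proof.* Take $\Psi=1+\log(1+K\phi)$, so that $1\le\Psi\le C\Lambda$. Since $L\phi=2ay-c\phi$,
$$L\Psi+c\Psi\ge\frac{2ay}{\phi+1/K}.$$
Let $X=\int ay_+\Psi$. By (21) and Cauchy–Schwarz,
$$X'\ge\gamma X^2-C\Lambda\int|c_t|\phi,\qquad\gamma=\frac\nu{C\Lambda^2\mathcal M}.$$
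Fix $t\in I$ and suppose $X_0:=X(t)-C\Lambda\mathcal N>0$. The function $F(t')=X_0+\gamma\int_t^{t'}X^2$ satisfies $F\le X$, hence $F'\ge\gamma F^2$. It is finite on $[t,t+\sigma]$, so $X_0\le1/(\gamma\sigma)$.

Integrating (20) gives $\int ay=\int c\phi\ge0$, so $\int a|y|\le2X$. The first estimate follows.

By (21) with $\Psi=1$ and $c\ge\alpha$, the same bound holds for $\int_I\int|y|$. Finally, (21) with $\Psi=\Psi_1$ gives
$$\iint_B|y|\lesssim\varepsilon\Big(\sup_I\int a|y|+\int_I\!\int|y|+\mathcal N\Big).$$
Since $\varepsilon=\nu\lambda s\le1$, this proves the second estimate. ∎

**Lemma 10.** *Let $(I,\lambda)$ be admissible. Let $\phi$ solve (20) on $I$, with $0\le g\le1$ and $\phi(t_0+s)=0$. Then*
$$\sup_I\int\big(\nu a+\mathbf 1_{\{u\le2\varepsilon\}}\big)\phi\lesssim\int\zeta .$$

*Proof.* By comparison $\phi\le C\varphi$, where
$$a\varphi_t+\Delta\varphi-\alpha\varphi=-1,\qquad\varphi(t_0+s)=0 .$$
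We have $0\le\varphi\le1/\alpha$. The function $Y=-\varphi_t$ solves $(aY)_t+\Delta Y-\alpha Y=0$, with $aY=1$ at the terminal time. Hence
$$Y\ge0,\qquad\int aY\le V,\qquad\int_IY\,dt=\varphi(t_0)=\max_I\varphi.$$
Testing the equation for $Y$ with $\Psi_2$ gives
$$\int_\Omega\varphi(t_0)\le\int\Psi_2(t_0+s)+C_\Lambda\int_I\!\int(\zeta+\lambda a)Y\lesssim\int\zeta+\lambda sV\lesssim\int\zeta.\tag{22}$$

By Lemma 6 and $\varepsilon\ge1/K$,
$$\nu a+\mathbf 1_{\{u\le2\varepsilon\}}\le C\sum_{j\ge0}2^{-j}\mathbf 1_{\{u\le2^{j+1}\varepsilon\}} .$$
There are at most $C\Lambda$ indices with $2^j\lambda s\le\eta$. For these, apply (22) to the admissible pair $(I,2^j\lambda)$; this multiplies $\zeta$ by at most $2^j$. The remaining indices contribute at most $C\lambda sV\le C\int\zeta$. ∎

## 6. Proof of Proposition 5

We have $\dot n=a\dot\Sigma+b$ and $\dot n(0)=0$. Differentiating the equation in $k$ gives
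$$\dot n_t-\mu\dot n=\Delta\dot\Sigma-c\dot\Sigma+\partial_kf-\mu b .$$
So, for a solution of (20) on $[0,t']$,
$$e^{-\mu t'}\!\int(\dot n\phi)(t')+\int_0^{t'}\!\!\int e^{-\mu t}cg\dot\Sigma=\int_0^{t'}\!\!\int e^{-\mu t}b\,\phi_t+\int_0^{t'}\!\!\int e^{-\mu t}(\partial_kf-\mu b)\phi.\tag{23}$$
The last term is $\lesssim V/k^2$ in absolute value. It remains to estimate the term containing $\phi_t$.

Put $\lambda(t)=2C_1\Lambda/t$. By Lemma 7, for $t\ge K^{-3}$ the pair $(I,\lambda(t))$ is admissible whenever $I\subset[t,T+1]$ and $1/k\le\lambda(t)|I|\le\eta$.

### Step 1: decomposition of $b$

For $1/k\le\kappa\le\eta/2$, call $\chi=e^{-\mu t}F(\Sigma)$ a *cutoff of level $\kappa$* if $F$ is nonincreasing and
$$0\le F\le1,\qquad|F'|\le\frac1{\nu\kappa},\qquad F=0\ \text{ for }u\ge2\nu\kappa .$$
Wherever $z\ge-\lambda S$, such a function satisfies
$$\chi_t\le\frac{4\lambda}\kappa\mathbf 1_{\{u\le2\nu\kappa\}}.\tag{24}$$

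Let $\kappa_j=2^j/k$ for $0\le j\le j_*$, where $\eta/4<\kappa_{j_*}\le\eta/2$. Let $b_\sharp$ be the continuous function equal to $b$ for $u\ge2\nu\kappa_{j_*}$ and constant below.

Split the remaining range of $u$ at the points $2\nu\kappa_j$. On the interval with right endpoint $2\nu\kappa_j$, Lemma 6 gives $|b'|\lesssim k^{-2}/(\nu\kappa_j)$. Also $\operatorname{Var}b\lesssim k^{-2}$. Integrate the positive and negative parts of $b'$ on each interval, starting from the right. This writes $e^{-\mu t}(b-b_\sharp)$ as a linear combination of at most $C\Lambda$ cutoffs, with coefficients of size $\lesssim k^{-2}$.

Moreover $S|b_\sharp'|\lesssim k^{-2}$. By (11) and integration by parts in time,
$$\Big|\iint e^{-\mu t}b_\sharp\phi_t\Big|\lesssim V/k^2$$
over any subinterval of $[K^{-3},T+1]$. On such intervals we therefore only need to treat cutoffs.

### Step 2: the density

Let $0\le\phi\le1$ solve (20) with $g=0$ on $[0,\tau]$. We prove
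$$\Big|\int_0^\tau\!\!\int e^{-\mu t}b\,\phi_t\Big|\lesssim\frac V{k^2\tau}.\tag{25}$$

Fix a cutoff $\chi$ of level $\kappa$. Define
$$t_0=K^{-3},\qquad s_i=\min\Big(\frac\eta{\lambda(t_i)},\frac{\tau-t_i}2\Big),\qquad t_{i+1}=t_i+s_i .$$
Stop at the first index $i_*$ with $\lambda(t_{i_*})s_{i_*}<\kappa$. Each step either multiplies $t_i$ by $1+\eta/(2C_1\Lambda)$ or halves $\tau-t_i$. Before stopping, $\tau-t_i\ge K^{-C}$. Hence $i_*\le C\Lambda^2$.

For $i<i_*$, apply Lemma 9 on $[t_i,t_{i+1}]$ with $\sigma=\tau-t_{i+1}$. We have $\mathcal M\le2V$, and $\mathcal N\lesssim V$ by (12). Also
$$\frac{\lambda(t_i)s_i}\sigma\le\min\Big(\lambda(t_i),\frac{2\eta}{\tau-t_i}\Big)\lesssim\frac1\tau .$$
So these intervals contribute $\lesssim V/\tau$ to $|\iint\chi\phi_t|$.

On the final interval, $\lambda(t_{i_*})(\tau-t_{i_*})<2\kappa$. By (24), $\int(\chi_t)_+dt\le8$ there, so $\int|\chi_t|\,dt\le17$. Integration by parts bounds its contribution by $CV$.

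It remains to treat $[0,t_0]$. Multiplying (20) by $\phi$ and using Lemma 9,
$$\int|\nabla\phi(t_0)|^2\le\int(a|y|)(t_0)\lesssim K^2V .$$
Multiplying (20) by $y$ then gives
$$\int_0^{t_0}\!\!\int ay^2\le\int|\nabla\phi(t_0)|^2+\int_0^{t_0}\!\!\int\frac{c^2}a\lesssim K^2V .$$
Since $\int_0^{t_0}\!\int a^{-1}\le CVK^{-2}$, we get $\int_0^{t_0}\!\int|y|\lesssim V$. With $|b|\lesssim k^{-2}$, this completes the proof of (25).

Taking the supremum over terminal data in (23) yields
$$\|\dot n(\tau)\|\lesssim V/(k^2\tau).\tag{26}$$

### Step 3: the pressure

Let $\lambda=\lambda(\tau)$ and $\mathcal I=[\tau,\tau+\eta/(2\lambda)]$. Let $0\le g\le1$ be smooth for $t\in\mathcal I$ and zero otherwise. Let $\phi=\phi[g]$ solve (20) and vanish for $t\ge\sup\mathcal I$. We claim that every cutoff $\chi$ satisfies
$$\Big|\int_{\mathcal I}\!\int\chi\,\phi_t\Big|\lesssim\lambda V.\tag{27}$$

Let $\kappa$ be the level of $\chi$. Consider the dyadic subintervals $J$ of $\mathcal I$, down to the length $s_0$ with $\kappa\le\lambda s_0<2\kappa$. There are at most $C\Lambda$ generations.

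Let $J^*$ be the interval with the same left endpoint as $J$ and twice its length. Put
$$\phi_J=\phi[g\mathbf 1_{\{t\le\sup J^*\}}].$$
Then $\phi_{\mathcal I}=\phi$. Writing $P$ for the parent of $J$, telescoping gives
$$\int_{\mathcal I}\!\int\chi\phi_t=\sum_{J\ne\mathcal I}\int_J\!\int\chi\,\partial_t(\phi_P-\phi_J)+\sum_{|J|=s_0}\int_J\!\int\chi\,\partial_t\phi_J.\tag{28}$$

All pairs $(J,\lambda)$ and $(J^*,\lambda)$ are admissible. Let $\zeta_J$ be the function $\zeta$ of the pair $(J^*,\lambda)$. Within one generation the enlarged intervals have bounded overlap. So (12) gives, for each generation,
$$\sum_J\int\zeta_J\lesssim V.\tag{29}$$

*The first sum in (28).* On $J^*$, the function $\phi_P-\phi_J$ solves (20) with zero source and lies between $0$ and $\phi_P$. Since $\lambda|J|\ge\kappa$, on $J$ we have $\chi\le\mathbf 1_B$, where $B$ is the set associated with $(J,\lambda)$.

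Apply Lemma 9 with $\sigma=|J|$, and bound $\mathcal M$ by applying Lemma 10 to $\phi_P$ on $P^*\supset J^*$. This gives
$$\int_J\!\int\chi\,|\partial_t(\phi_P-\phi_J)|\lesssim\lambda\Big(\frac VK+\int\zeta_P\Big)+\int_{J^*}\!\int|c_t| .$$
A generation has at most $k\le K$ intervals. By (12) and (29), the first sum is $\lesssim\lambda V$ in absolute value.

*The second sum in (28).* Integrate by parts in time, and use $\phi_J\ge0$, (24) and $\lambda s_0<2\kappa$:
$$-\int_J\!\int\chi\,\partial_t\phi_J\le9\sup_J\int\mathbf 1_{\{u\le2\nu\kappa\}}\phi_J\lesssim\int\zeta_J .$$
The last step is Lemma 10 on $J^*$. By (29), we have proved the one-sided bound
$$-\int_{\mathcal I}\!\int\chi\,\partial_t\phi[g]\lesssim\lambda V.\tag{30}$$

*The other sign.* On $\mathcal I$, the function $1-\phi[\mathbf 1_{\mathcal I}]$ solves (20) with zero source and terminal value $1$. Its time derivative satisfies $ay=c$ at the terminal time. So (21) with $\Psi=1$, together with (12), gives
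$$\int_{\mathcal I}\!\int|\partial_t\phi[\mathbf 1_{\mathcal I}]|\lesssim V .$$
Now write $\phi[g]=\phi[\mathbf 1_{\mathcal I}]-\phi[\mathbf 1_{\mathcal I}-g]$ and apply (30) to $\mathbf 1_{\mathcal I}-g$. This proves (27).

In (23), use (27) on $\mathcal I$ and (25) on $[0,\tau]$. Taking the supremum over $g$ and using $c\ge\alpha$, we obtain
$$\int_{\mathcal I}\|\dot\Sigma\|\lesssim V/(k^2\tau).$$
At most $C\Lambda^2$ consecutive intervals of this form cover $[\tau,T]$. Since $\dot q=\dot\Sigma-\nu\dot n$, Proposition 5 follows from this and (26). ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Put
$$\mathcal D_t(k,l)=\|n_k(t)-n_l(t)\|+\int_t^T\|q_k-q_l\|.$$
Suppose first that $n^0$ is supported in $B_R$. We show that
$$\mathcal D_t(k,l)\le\frac{CR^d\Lambda^A}{kt}\qquad\text{for }k\le l\le2k.\tag{31}$$
By (7), at a cost $C/k$ we may give both solutions the datum $n_k(0)$. Its pressure is at most $P_M$ for every exponent in $[k,2k]$.

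Let $\ell=R+\log k+2$, and consider the torus $[-\ell,\ell]^d$. Its volume satisfies $V\le CR^d\Lambda^d$. If (9) fails or $t<1/K$, then (31) follows from the trivial bound $\mathcal D_t\le C$. Otherwise, integrating Proposition 5 in the exponent proves (31) for the periodic solutions.

To compare with $\mathbb R^d$, choose a smooth weight $\omega\ge1$ with $|\Delta\omega|\le C\omega$, equal to $1$ on $B_R$ and to $k$ for $|x|\ge\ell-2$. Since $\Sigma\le Cn$, we have $\frac d{dt}\int n\omega\le C\int n\omega$, both on $\mathbb R^d$ and on the torus. So each solution has mass at most $C/k$ in $\{|x|\ge\ell-2\}$.

Test (6) with a cutoff function equal to $1$ on $B_{\ell-2}$ and supported in $B_{\ell-1}$. The periodic and whole-space solutions then differ by at most $C/k$ in the norms of (7). This proves (31).

Sum (31) over the exponents $2^jk$. For general data, use (7) to replace $n^0$ by $n^0\mathbf 1_{B_R}$. We obtain
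$$\mathcal D_t(k,l)\le C\Big(\frac{R^d\Lambda^A}{kt}+\int_{|x|>R}n^0\Big)\qquad\text{for all }l\ge k.\tag{32}$$
Thus the family is Cauchy for each $t>0$. Letting $l\to\infty$ and using (5) gives (4).

Next, mollify the equation in space at a scale $\delta\le1$, and apply (7) to translates. This is Kruzhkov's argument, and it gives
$$\|n_k(t)-n_k(t')\|\le C\sup_{|x'|\le\delta}\|n^0(\cdot+x')-n^0\|+C|t-t'|/\delta^2 .$$
So the $n_k$ are equicontinuous in $L^1$. They therefore converge in $C([0,T];L^1)$, and $n_\infty(0)=n^0$. The uniform $L^1\cap L^\infty$ bounds give convergence of both functions in $L^r(Q_T)$. By (5), the limit solves (2).

The graph relation in (2) means that, with $\Sigma_\infty=p_\infty+\nu n_\infty$,
$$n_\infty=\min(\Sigma_\infty/\nu,1),\qquad p_\infty=(\Sigma_\infty-\nu)_+.$$
So (8) gives the stated $H^1$ bounds. Since $n_t\Sigma_t\ge\nu n_t^2$, it also gives $\partial_tn_\infty\in L^2(\mathbb R^d\times(\tau,T))$ for every $\tau>0$. By (2), the same holds for $\Delta\Sigma_\infty$.

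Consequently $\partial_tn_\infty$ and $\nabla n_\infty$ vanish a.e. on $\{n_\infty=1\}$, while $p_\infty$ and $\nabla p_\infty$ vanish a.e. elsewhere. This gives $n_\infty\nabla p_\infty=\nabla p_\infty$. For a.e. $t$, testing (2) with $p_\infty\varphi$, where $\varphi\in C_c^\infty(\mathbb R^d)$, gives
$$\int\nabla(p_\infty\varphi)\cdot\nabla p_\infty=\int\varphi\,p_\infty G(p_\infty).$$
This is (3). ∎

### Proof of Theorem 2

Let $n,\tilde n$ have the same exponent and datum, and diffusion coefficients $\nu,\tilde\nu\in(0,1]$. Put
$$w=n(x,t)-\tilde n(x',t),\qquad Q=q(x,t)-\tilde q(x',t).$$
These have the same sign, so Kato's inequality gives
$$\partial_t|w|+\alpha|Q|\le(\nabla_x+\nabla_{x'})^2|Q|+\nu\Delta_x|w|+\tilde\nu\Delta_{x'}|w|+G_0|w| .$$
Let $\delta=\sqrt{\nu+\tilde\nu}$. Let $\rho_\delta$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/\delta^2})$, and test with $\rho_\delta(x-x')$.

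The first term on the right drops out, and $|\Delta\rho_\delta|\le C\delta^{-2}\rho_\delta$. Gronwall's lemma gives
$$\sup_t\iint|w|\rho_\delta+\int_0^T\!\!\iint|Q|\rho_\delta\le C\delta|n^0|_{BV}.$$
Applying (7) to translates, we deduce, uniformly in the exponent,
$$\sup_t\|n-\tilde n\|+\int_0^T\|q-\tilde q\|\le C\sqrt{\nu+\tilde\nu}\,|n^0|_{BV}.\tag{33}$$
At fixed exponent, the limit as $\nu\to0$ is the weak solution with $\nu=0$. So (33) extends to $\nu=0$.

If $\nu\ge k^{-2}$, then $\Lambda\le3\log k$ and Theorem 1 applies. Otherwise use (33) with $\tilde\nu=k^{-2}$ for both exponents $k$ and $l\ge k$, and use (32) for $\tilde\nu$. This gives (32) for $\nu$, with $\log k$ in place of $\Lambda$. The convergence, (2) and (4) follow as before. ∎

### Proof of Theorem 3

We may assume $k\ge k_0$ and $\Lambda\le k/2$, since otherwise the bound is trivial. Define
$$\tilde n=\min(\Sigma_k/\nu,1),\qquad\tilde p=(\Sigma_k-\nu)_+ .$$
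Then $\tilde n=n_k+F(n_k)$ and $\tilde p=q_k-\nu F(n_k)$, where $F(n)=\min(n^k/\nu,\,1-n)$.

For $n\le\theta$ we have $0\le F\le n/k$. For $\theta\le n\le N_k$ we have $|F|\le|1-n|\le C\Lambda/k$. Since $F$ first increases and then decreases,
$$|F(n)|+\operatorname{Var}_{[0,n]}F\le Cn\Lambda/k .$$
Monotonicity in time now gives
$$\|\partial_tF(n_k)\|_{L^1(Q_T)}\le C\|n_k(T)\|\,\Lambda/k.$$
Together with (5), this shows that
$$\partial_t\tilde n=\Delta(\tilde p+\nu\tilde n)+G_0\tilde n-\Gamma(\tilde p)+\mathcal E,\qquad\|\mathcal E\|_{L^1(Q_T)}+\|\tilde n(0)-n^0\|\le C\Lambda/k .$$

The limit solves the same equation with $\mathcal E=0$. All terms in both equations are in $L^2$ away from $t=0$. Subtract the equations and multiply by $\operatorname{sign}(\Sigma_k-\Sigma_\infty)$. Each of $\tilde n-n_\infty$ and $\tilde p-p_\infty$ either has this sign or vanishes. Kato's inequality gives
$$\frac d{dt}\|\tilde n-n_\infty\|+\alpha\|\tilde p-p_\infty\|\le G_0\|\tilde n-n_\infty\|+\|\mathcal E\| .$$
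Gronwall's lemma, the bound on $F$ and (5) finish the proof. ∎

### Proof of Proposition 4

Take a sequence realizing the lower limit, along which $p_k\to p_\infty$ a.e. On $\{p_\infty>0\}$ we have $n_\infty=1$, and
$$k(n_k-1)=k\Big[\big(\tfrac{k-1}kp_k\big)^{1/(k-1)}-1\Big]\longrightarrow\log p_\infty .$$
By Fatou's lemma, the lower limit is at least
$$\int_\tau^T\!\!\int_{\{p_\infty>0\}}|\log p_\infty|.$$
If this vanishes, then $p_\infty(t)$ is an indicator function for a.e. $t\in(\tau,T)$. It belongs to $H^1(\mathbb R^d)$ by (8), also when $\nu=0$. So it is zero, contrary to the hypothesis.

Finally, suppose $n^0\not\equiv0$ and $p_\infty=0$ for all $t>\tau$. Then
$$n_\infty(t)=e^{G_0(t-\tau)}e^{\nu(t-\tau)\Delta}n_\infty(\tau).$$
Mass is nondecreasing, so $n_\infty(\tau)\not\equiv0$. For large $t$ this formula contradicts $n_\infty\le1$. ∎
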